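# Self-dual cyclic and negacyclic codes with almost linear minimum distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a fixed finite field, the best known lower bounds on the minimum distance of self-dual cyclic and negacyclic codes of length $N$ have order $\sqrt N$. We prove that the true exponent is $1$. In characteristic two there are self-dual cyclic codes with $d=\Omega(N/(\log N\log\log N))$, and explicit ones with $d\ge N\exp(-(\log\log N)^{2+o(1)})$. Over every field of odd order there are explicit self-dual negacyclic codes with $d=\Omega(N/\log N)$. We obtain similar bounds for duadic codes, and answer a question of Zheng, Fang and Qiu on the product of distance and dual distance.

## 1. Introduction

Throughout, $q$ is a fixed prime power, implied constants may depend on $q$, and duality is Euclidean. A family of codes is *explicit* if a deterministic algorithm computes its generator polynomials in time polynomial in the length.

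How large can the minimum distance $d$ of a self-dual cyclic code of length $N$ over $\mathbb F_q$ be? Such codes exist only when $q$ and $N$ are even [14]. For odd $q$, the corresponding question concerns self-dual negacyclic codes. In either case put
$$\alpha_q=\limsup_{N\to\infty}\frac{\log d}{\log N},$$
taken over all such codes. As far as we know, the best previous bounds were $1/2\le\alpha_q\le1$.

### Previous results

**Self-dual cyclic codes.** Their study goes back to Sloane and Thompson [18].

- Heijne and Top [10] obtained binary codes with $d\ge\frac12\sqrt{N+2}$.
- Chen and Ding [8] reached the square-root bound and asked whether it can be exceeded.
- In June 2026, Wang, Song, Zheng, Chen and Ding [19] exceeded it by a constant factor. They obtained $d\ge2^{k/2+1}-2\sim\sqrt{2N}$ for $N=2(2^k-1)$ with $k$ even.
- Huang, Zhang and Zhao [12] then gave refinements for all even $q$, including $d\ge q^{(k+1)/2}+3\sim\sqrt{qN/2}$ for $q\ge4$ and $N=2(q^k-1)$ with $k\ge 5$ odd.

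**Self-dual negacyclic codes.** The known bounds again have order $\sqrt N$; see [21] and the list in [19, §I]. One example is $d\ge q^{k/2}$ for $N=(q^k-1)/2$ with $k$ even.

**Duadic codes and dual distance.** The known bounds for duadic codes are also of square-root type [15, 20]. For binary cyclic codes of length $n$ and dimension near $n/2$, the constructions of [11, 22] give lower bounds of about $2n$ on $d\,d^\perp$. Zheng, Fang and Qiu [22] asked whether $\limsup d\,d^\perp/n$ can exceed $2$, and how large it can be.

Much more is known when nothing is required of the dual. Primitive BCH codes of fixed rate have distance of order $N/\log N$ [4]. Berlekamp and Justesen [5] obtained order $N/\sqrt{\log N}$ at rates below $1/2$, assuming an Artin-type hypothesis on primes. However, a narrow-sense primitive BCH code contains its dual only when its designed distance is $O(\sqrt N)$ [3].

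### New results

**Theorem 1.** *Let $q$ be a power of $2$.*

*(a) As $k\to\infty$ through odd integers, there are self-dual cyclic codes over $\mathbb F_q$ of length $N=2(q^k-1)$ with*
$$d\ge\Big(\frac14-o(1)\Big)\frac{N}{k\log_2k}=\Omega\Big(\frac N{\log N\,\log\log N}\Big).$$

*(b) There is an explicit infinite family of self-dual cyclic codes over $\mathbb F_q$ with*
$$d\ge N\exp\big(-O((\log\log N\cdot\log\log\log N)^2)\big).$$

*(c) For every odd $k\ge3$ there is an explicit self-dual cyclic code of length $N=2(q^k-1)$ with*
$$d\ge \frac{N}{4k(q+1)^{2\varphi(k)}},$$
*where $\varphi$ is Euler's function. This is $N^{1-o(1)}$ when $k$ is the product of the first $m$ odd primes and $m\to\infty$.*

**Theorem 2.** *Let $q$ be odd, and let $2^\nu$ be the largest power of $2$ dividing $q^2-1$. For every $k=2,4,8,\dots$ there is an explicit self-dual negacyclic code over $\mathbb F_q$ of length $N=(q^k-1)/2$ with*
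$$d\ge\frac{N}{2^{\nu-1}k}=\frac{N}{2^{\nu-1}\log_q(2N+1)}.$$

Hence **$\alpha_q=1$ for every prime power $q$.**

**Theorem 3.** *Let $q$ be any prime power.*

*(a) Fix $0<\varepsilon<1$. Let $n$ be odd and coprime to $q$, and suppose that $k=\operatorname{ord}_n(q)\ge3$ is odd. Among the duadic $[n,(n+1)/2]$ codes with multiplier $-1$, all but a fraction $O_\varepsilon(k^{-\varepsilon/3})$ satisfy*
$$d^\perp\ge d>(1-\varepsilon)\frac{n}{2k\log_2k}.$$

*(b) There are infinitely many odd $n$, with numbers*
$$T_n\le\exp\big(O((\log\log n\cdot\log\log\log n)^2)\big),$$
*for which the following codes of length $n$ can be constructed explicitly:*

- *a duadic $[n,(n+1)/2]$ code with multiplier $-1$ and $d\ge n/(2T_n)$;*
- *for each rational $R\in(0,1)$, a cyclic code whose dimension is within $T_n^2$ of $Rn$, with $d\ge(1-R)n/T_n$ and $d^\perp\ge Rn/T_n$. It contains its dual if $R\ge1/2$.*

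Take $q=2$ and $n=2^k-1$ with $k$ odd in part (a). This gives binary cyclic $[n,(n+1)/2]$ codes with
$$d\,d^\perp=\Omega\big(n^2/(\log n\log\log n)^2\big).$$
So the limit superior in the question of Zheng, Fang and Qiu can be infinite.

All these results are unconditional. We do not obtain $d=\Omega(N)$, which in the cyclic case would settle the open problem of whether asymptotically good cyclic codes exist.

### The method

Chen, Dinh, Fan and Ling [7] determined when polyadic constacyclic codes of Type I exist, extending work of Blackford [6]. They decompose the set of root exponents by the Chinese Remainder Theorem. Multipliers act freely on the factors belonging to primes that divide the order of the shift constant, and these factors alone decide whether a splitting exists.

We use this idea to control distance. If the Frobenius group acts freely on one small factor, then Frobenius invariance places no restriction on the zeros in a single fibre over that factor. We can therefore put a Reed–Solomon zero set of density $1/2$ in each fibre, compatibly with duality. This proves Theorem 2.

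For cyclic codes there is no such factor, since every factor contains the fixed point $0$. We instead let each exponent select its own small factor by a greedy rule. Theorems 1(a) and 3(a) use a separate counting argument for random splittings.

## 2. Preliminaries

We treat two cases together.

- **Cyclic case.** The length $n$ is odd and coprime to $q$, and $\operatorname{ord}_n(q)$ is odd. Put $M=n$ and $\mathcal E=\mathbb Z_M$.
- **Negacyclic case.** Here $q$ is odd, $k\ge2$ is a power of $2$, and $n=(q^k-1)/2$. Put $M=2n$, and let $\mathcal E$ be the set of odd residues in $\mathbb Z_M$.

Let $\omega\in\overline{\mathbb F}_q$ have order $M$. The elements $\omega^a$, $a\in\mathcal E$, are the roots of $X^n-1$ or $X^n+1$, respectively.

Identify $c\in\mathbb F_q^n$ with $c(X)=\sum_{i<n}c_iX^i$. Its *spectrum* is
$$J(c)=\{a\in\mathcal E:c(\omega^a)\ne0\}.$$
This is a union of *cyclotomic cosets*, that is, orbits under multiplication by $q$. By Fourier inversion, the function
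$$\tilde c(x)=\sum_{a\in J(c)}\gamma_a\omega^{-ax},\qquad \gamma_a=n^{-1}c(\omega^a),\quad x\in\mathbb Z_M,\tag{1}$$
equals $c$ in the cyclic case and $(c,-c)$ in the negacyclic case. We put $\gamma_a=0$ for $a\notin J(c)$.

For a union $Z\subseteq\mathcal E$ of cyclotomic cosets, let
$$C(Z)=\{c:J(c)\cap Z=\varnothing\}.$$
It is standard that $C(Z)$ is a cyclic, respectively negacyclic, code of dimension $n-|Z|$, and that
$$C(Z)^\perp=C\big(\mathcal E\setminus(-Z)\big).\tag{2}$$

Call such a set $Z$ a *splitting* if $\mathcal E\setminus\{0\}$ is the disjoint union of $Z$ and $-Z$. In the negacyclic case, $C(Z)$ is then self-dual. In the cyclic case, the codes $C(Z)$ given by splittings are the duadic $[n,(n+1)/2]$ codes with multiplier $-1$. They satisfy $C(Z)^\perp=C(Z\cup\{0\})\subseteq C(Z)$, so $d^\perp\ge d$.

We write $v_p$ for the $p$-adic valuation.

**Lemma 4.** *In both cases, no nonzero $a\in\mathcal E$ lies in the same cyclotomic coset as $-a$.*

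*Proof.* Suppose that $q^ia=-a$.

In the cyclic case, $q^{2i}a=a$ and the coset of $a$ has odd size. Hence $q^ia=a$, so $2a=0$ and $a=0$.

In the negacyclic case, $a$ is odd and $2^\nu\mid M$, where $\nu=v_2(q^2-1)\ge3$. Hence $2^\nu\mid q^i+1$. For even $i$ this contradicts $q^i\equiv1\pmod8$. For odd $i$ it contradicts $v_2(q^i+1)=v_2(q+1)<\nu$. ∎

The next lemma is the usual passage to repeated-root codes; see [8, 18].

**Lemma 5.** *In the cyclic case, let $q$ be even, let $Z$ be a splitting, and put $g=\prod_{a\in Z}(X-\omega^a)$. The cyclic code of length $2n$ generated by $(X-1)g^2$ is self-dual and has minimum distance at least $d(C(Z))$.*

*Proof.* Let $g^*$ be the monic reciprocal of $g$. Then $X^{2n}-1=(X-1)^2g^2(g^*)^2$. The check polynomial is $(X-1)(g^*)^2$, and its reciprocal is the generator. So the code is self-dual.

Every polynomial over $\mathbb F_q$ has a unique expression $f_0^2+Xf_1^2$, and its weight is $\operatorname{wt}(f_0)+\operatorname{wt}(f_1)$. A nonzero codeword has degree less than $2n$ and has the form
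$$g^2(f_0^2+Xf_1^2)=(gf_0)^2+X(gf_1)^2.$$
Both $gf_0$ and $gf_1$ have degree less than $n$ and lie in $C(Z)$. At least one of them is nonzero. ∎

We also need a form of the concatenation bound for cyclic codes; compare [5, 13].

**Lemma 6.** *Let $\mathbb Z_M=A\oplus B$, where $|A|$ and $|B|$ are coprime and the residue of $n$ lies in $A$. Let $b\in A$, and let $g\in B$ have order $m$. Suppose that $J(c)\cap(b+B)$ is nonempty, is contained in $b+\langle g\rangle$, and omits $b+sg$ for $h$ cyclically consecutive values of $s\in\mathbb Z_m$. Then*
$$\operatorname{wt}(c)\ge\frac{h+1}{m}\,|B|.$$

*Proof.* We have $\omega^{xy}=1$ for $x\in A$ and $y\in B$. By (1) and character orthogonality on $A$, for $y\in B$,
$$F(y):=\frac1{|A|}\sum_{x\in A}\omega^{bx}\,\tilde c(x+y)=\sum_{u\in B}\gamma_{b+u}\,\omega^{-uy}=G(\omega^{-gy}),$$
where $G(z)=\sum_{s=0}^{m-1}\gamma_{b+sg}z^s$.

The polynomial $G$ is nonzero and has $h$ cyclically consecutive zero coefficients. After multiplication by a power of $z$ and reduction modulo $z^m-1$, it has degree at most $m-h-1$. So $G$ is nonzero at $h+1$ or more of the $m$th roots of unity.

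The homomorphism $y\mapsto\omega^{-gy}$ maps $B$ onto these roots. Hence $F(y)\ne0$ for at least $(h+1)|B|/m$ values of $y$.

For each such $y$, the function $\tilde c$ is nonzero somewhere on $y+A$. Since $n\in A$, distinct cosets $y+A$ remain disjoint modulo $n$. They therefore give distinct nonzero coordinates of $c$. ∎

## 3. A Frobenius-invariant phase

A Reed–Solomon code takes as zeros those exponents $a$ for which $a/M$ lies in an arc of $\mathbb R/\mathbb Z$. We now construct a substitute for $a\mapsto a/M$ that is constant on cyclotomic cosets.

### Pivots and cells

Fix an ordered factorization $M=M_1\cdots M_t$ into pairwise coprime positive integers. In the cyclic case it is arbitrary. In the negacyclic case we always take $t=2$, with $M_1$ the largest power of $2$ dividing $M$.

Write $\mathbb Z_M=A_1\oplus\dots\oplus A_t$ with $|A_i|=M_i$, and write $a=a_1+\dots+a_t$ accordingly. Let $\deg a$ be the size of the cyclotomic coset of $a$. Put
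$$e_0(a)=1,\qquad e_i(a)=\operatorname{lcm}(\deg a_1,\dots,\deg a_i),$$
so that $e_t(a)=\deg a$.

Call $i$ a *pivot* of $a$ if $e_i(a)>e_{i-1}(a)$, and let $P(a)$ be the set of pivots. The *head* of $a$ is $\sum_{i\in P(a)}a_i$. A *cell* is the set of all elements with a given head. Finally, put
$$W=\max_{a\in\mathcal E}\prod_{i\in P(a)}M_i.\tag{3}$$

**Lemma 7.** *Let $b$ be the head of $a$.*

1. *For all $i$, $e_i(a)=e_i(b)$, and this is the least common multiple of the degrees of the pivot components with index at most $i$. In particular, $P(a)=P(b)$.*
2. *The cell of $a$ is $b+U_b$, where*
$$U_b=\bigoplus_{i\notin P(b)}\{z\in A_i:q^{e_{i-1}(b)}z=z\}.$$
3. *Multiplication by $q^{\deg b}$ fixes $U_b$ pointwise.*
4. *For every unit $s$ of $\mathbb Z_M$, the head of $sa$ is $sb$.*

*Proof.* A non-pivot component does not change the running least common multiple, and $\deg0=1$. This proves part 1.

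Suppose that $a'$ has head $b$. By part 1, $\deg a_i'$ divides $e_{i-1}(b)$ for each $i\notin P(b)$. Thus $a'\in b+U_b$. Conversely, if $a'\in b+U_b$, then induction on $i$ gives $e_i(a')=e_i(b)$, so $a'$ has head $b$. This proves part 2.

Part 3 holds because each $e_{i-1}(b)$ divides $\deg b$. Part 4 holds because multiplication by a unit preserves each $A_i$ and all degrees. ∎

In the negacyclic case, $A_1$ is the factor with free action that appears in [7].

**Lemma 8.** *In the negacyclic case, $P(a)=\{1\}$ for every $a\in\mathcal E$, the cell of $a$ is $a_1+A_2\subseteq\mathcal E$, and $W=M_1=2^{\nu-1}k$.*

*Proof.* We have
$$q^k-1=(q^2-1)(q^2+1)(q^4+1)\cdots(q^{k/2}+1),$$
where only the first factor is present if $k=2$. Each later factor is $2$ modulo $4$. Hence $M_1=2^{\nu-1}k$.

Since $q^{k/2}+1$ is even, $M_1$ does not divide $q^{k/2}-1$. So $\operatorname{ord}_{M_1}(q)=k$.

For odd $a$, the component $a_1$ generates $A_1$. Thus $\deg a_1=k>1$, while $q^k$ fixes all of $A_2$. This gives the pivots and the cell. All elements of $A_2$ are even, so the cell lies in $\mathcal E$. ∎

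In both cases, then, $\mathcal E$ is a union of cells. Let $\kappa$ be their number.

### The phase

Let $b\in\mathcal E$ be a nonzero head. Among the elements $\pm q^jb$, let $b^*$ be the one with the least positive representative, and write
$$b^*=\sigma(b)\,q^{j(b)}b,\qquad \sigma(b)\in\{1,-1\}.$$
By Lemma 4, the sign $\sigma(b)$ is unique, and $j(b)$ is unique modulo $\deg b$. Put $j(0)=0$.

For $a\in\mathcal E$ with head $b$, define
$$\psi(a)=\frac{q^{j(b)}(a-b)}{M}\in\mathbb R/\mathbb Z.$$
This is well defined by Lemma 7(3).

**Proposition 9.**

1. *For all $a\in\mathcal E$, $\psi(qa)=\psi(a)$ and $\psi(-a)=-\psi(a)$.*
2. *If $I$ is an open arc of length $\theta\in(0,1)$, then $\big|\,|\psi^{-1}(I)|-\theta n\,\big|\le\kappa$.*
3. *Every nonzero word whose spectrum avoids $\psi^{-1}(I)$ has weight at least $\theta M/W$.*

*Proof.* **Part 1.** Let $a$ have head $b$. The heads of $qa$ and $-a$ are $qb$ and $-b$. If $b\ne0$, then
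$$j(qb)\equiv j(b)-1,\qquad j(-b)\equiv j(b)\pmod{\deg b},$$
and both identities follow. If $b=0$, then $qa=a$ and $\psi(a)=a/M$, so they hold again.

**Part 2.** Consider a cell $b+U_b$ of size $m$. The group $U_b$ is the unique subgroup of order $m$ in $\mathbb Z_M$. It is generated by $g=q^{-j(b)}M/m$, and
$$\psi(b+sg)=s/m\qquad(s\in\mathbb Z_m).\tag{4}$$
The values of $s$ with $s/m\in I$ are cyclically consecutive. Their number $h$ satisfies
$$\theta m-1\le h\le\theta m+1.\tag{5}$$
Summing over the cells proves part 2.

**Part 3.** Let $c\ne0$ have spectrum $J$, disjoint from $\psi^{-1}(I)$. We find a fibre of $J$ that lies in a single cell.

Define nonempty sets $J=J_0\supseteq J_1\supseteq\dots\supseteq J_t$ as follows.

- If $i$ is a pivot of some $a\in J_{i-1}$, choose one such $a$ and put $J_i=\{a'\in J_{i-1}:a_i'=a_i\}$.
- Otherwise put $J_i=J_{i-1}$.

We claim that all elements of $J_i$ have the same pivots among $1,\dots,i$, with the same components at those pivots. Suppose that this holds for $J_{i-1}$. By Lemma 7(1), $e_{i-1}$ is constant on $J_{i-1}$. In the first alternative, $i$ is therefore a pivot of every element of $J_i$. In the second, it is a pivot of none. The claim follows by induction.

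Thus all elements of $J_t$ have the same pivot set $P$ and the same head $b$. Put
$$A=\bigoplus_{i\in P}A_i,\qquad B=\bigoplus_{i\notin P}A_i.$$
The only conditions imposed in passing from $J$ to $J_t$ were $a_i=b_i$ for $i\in P$. Consequently
$$\varnothing\ne J\cap(b+B)=J_t\subseteq b+U_b.$$

The residue of $n$ lies in $A$. In the cyclic case it is $0$. In the negacyclic case it has order $2$, and $A=A_1$ by Lemma 8. Lemma 6, with (4) and (5), now gives
$$\operatorname{wt}(c)\ge\frac{h+1}{m}|B|\ge\theta\frac{M}{|A|}\ge\frac{\theta M}{W}.\qquad∎$$

**Corollary 10.** *The set*
$$Z=\psi^{-1}\big((0,\tfrac12)\big)\ \cup\ \{b\in\mathcal E: b\text{ is a nonzero head and }\sigma(b)=1\}$$
*is a splitting, and $d(C(Z))\ge M/(2W)$.*

*Proof.* Every cell in $\mathcal E$ has odd size. By (4), $\psi$ never equals $1/2$, and it vanishes exactly at the heads. Also $\sigma(qb)=\sigma(b)$ and $\sigma(-b)=-\sigma(b)$. With Proposition 9(1), this shows that $Z$ is a splitting. The distance bound is Proposition 9(3) with $\theta=1/2$. ∎

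These zero sets can be computed directly in time polynomial in $n$. For fixed $q$, so can the generator polynomials, by deterministic factorization of $X^n\mp1$.

### Proof of Theorem 2

In the negacyclic case, the code of Corollary 10 is self-dual of length $N=n=M/2$. By Lemma 8, its distance is at least
$$\frac{M}{2W}=\frac{N}{2^{\nu-1}k}.\qquad∎$$

**Examples.** For $q=3$ and $k=8$ we get a self-dual negacyclic $[3280,1640]$ code with $d\ge103$, compared with $3^{k/2}=81$. For $k=16$ we get $d\ge336303$, compared with $6561$.

For a binary cyclic example, take $n=2^{29}-1=233\cdot1103\cdot2089$. Every nonzero component has degree $29$, so there is at most one pivot and $W=2089$. Corollary 10 and Lemma 5 give a self-dual binary cyclic code of length $N=2^{30}-2$ with $d\ge128500$. Here $\sqrt N<32768$.

## 4. Explicit cyclic codes

It remains to find lengths for which $W$ is small. Each pivot at least doubles the running degree $e_i$. Hence
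$$|P(a)|\le\log_2\operatorname{ord}_n(q).\tag{6}$$

### Proof of Theorem 1(c)

Let $q$ be even, let $k\ge3$ be odd, and put $n=q^k-1$. For each $f\mid k$, let $M_f$ be the product of the prime powers $p^{v_p(n)}$ over the primes $p\mid n$ with $\operatorname{ord}_p(q)=f$. Use the factorization $n=\prod_{f\mid k}M_f$, in any order.

Let $\Phi_f$ be the $f$th cyclotomic polynomial. For a prime $p\mid M_f$, the lifting-the-exponent formula gives
$$v_p(n)=v_p(q^f-1)+v_p(k/f)=v_p(\Phi_f(q))+v_p(k/f).$$
Also $\Phi_f(q)\le(q+1)^{\varphi(f)}$. So for any set $S$ of divisors of $k$,
$$\prod_{f\in S}M_f\le k\prod_{f\in S}\Phi_f(q)\le k\,(q+1)^{\sum_{f\in S}\varphi(f)}.\tag{7}$$

Let $f_1,\dots,f_r$ label the successive pivots of an element. Let $E_1,\dots,E_r$ be the running degrees just after these pivots. They form a strictly increasing divisibility chain of divisors of the odd number $k$. Hence $\varphi(E_{i+1})\ge2\varphi(E_i)$.

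A nonzero element of the subgroup of order $M_f$ has additive order divisible by a prime $p$ with $\operatorname{ord}_p(q)=f$. Its degree is therefore a multiple of $f$. Thus $f_i\mid E_i$, and
$$\sum_i\varphi(f_i)\le\sum_i\varphi(E_i)\le2\varphi(k).$$

By (7), $W\le k(q+1)^{2\varphi(k)}$. Corollary 10 and Lemma 5 give the stated bound.

If $k$ is the product of the first $m$ odd primes, then $\varphi(k)/k\to0$ as $m\to\infty$. Hence $W=n^{o(1)}$. ∎

### Lengths with many small prime factors

We use one result from analytic number theory. It is the case $B=1/3$ of the theorem of Alford, Granville and Pomerance that their set $\mathcal B$ contains $(0,5/12)$ [2, Introduction and §2].

> There is a constant $D$ with the following property. For every sufficiently large $x$ there is a set of at most $D$ *exceptional* integers, each exceeding $\log x$, such that
> $$\pi(y;f,a)\ge\frac{\pi(y)}{2\varphi(f)}$$
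> whenever $\gcd(a,f)=1$, $1\le f\le\min(x^{1/3},\,y/x^{2/3})$, and $f$ is divisible by no exceptional integer.

Here $\pi(y)$ counts the primes up to $y$, and $\pi(y;f,a)$ counts those congruent to $a$ modulo $f$.

Let $\ell$ be the characteristic of $\mathbb F_q$. For a positive integer $K$, let $n_K$ be the product of all primes $p$ such that
$$p\equiv-1\pmod{8\ell}\qquad\text{and}\qquad p-1\mid K.$$
The next lemma is Prachar's pigeonhole argument [17], as used in [1, 2], with one extra congruence.

**Lemma 11.** *For every sufficiently large $m$ there is an integer $K$ with $\log K=O(m\log m)$ such that $n_K$ has at least $2^{m/2}$ prime factors.*

*Proof.* Let $L_0$ be the product of the first $m$ primes not dividing $2\ell$, and put $x=(8\ell L_0)^3$. Then $\log x=O(m\log m)$.

For large $m$, every exceptional integer exceeds $8\ell$. So any exceptional integer dividing $8\ell L_0$ shares a prime with $L_0$. Delete one such prime from $L_0$ for each of them. This leaves a divisor $L$ of $L_0$, with at least $m-D$ prime factors, such that no exceptional integer divides $8\ell L$.

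For each $r\mid L$, apply the quoted theorem with $f=8\ell r$ and $y=fx^{2/3}\le x$. Use the residue class that is $-1$ modulo $8\ell$ and $1$ modulo $r$. Since $\pi(y)\ge y/\log y$ for large $y$, this class contains at least $x^{2/3}/(2\log x)$ primes up to $y$. Each has the form $1+ru$ with $1\le u\le8\ell x^{2/3}$.

There are at least $2^{m-D}$ choices of $r$. By the pigeonhole principle, some value of $u$ occurs for at least
$$\frac{2^{m-D}}{16\ell\log x}\ge2^{m/2}$$
of them, when $m$ is large. The corresponding primes $1+ru$ are distinct. They all divide $n_K$ for $K=uL\le x$. ∎

### Proof of Theorems 3(b) and 1(b)

Take $K$ from Lemma 11, put $n=n_K$, and factor $n$ into primes.

Every prime $p\mid n$ is $-1$ modulo $8\ell$. By quadratic reciprocity, or its supplement when $\ell=2$, the prime $\ell$ is a square modulo $p$. Hence so is $q$. Thus $\operatorname{ord}_p(q)$ divides the odd number $(p-1)/2$. It follows that $\operatorname{ord}_n(q)$ is odd and divides $K$, so we are in the cyclic case.

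Put $T_n=(K+1)^{\log_2K}$. Every prime factor of $n$ is at most $K+1$, so (6) gives $W\le T_n$. A head is specified by at most $\log_2K$ pairs, each consisting of a prime and a nonzero residue modulo that prime. There are fewer than $(K+1)^2$ such pairs, so $\kappa\le T_n^2$.

Since $\log n\ge2^{m/2}$, we have $m=O(\log\log n)$. Therefore
$$\log T_n=O\big((m\log m)^2\big)=O\big((\log\log n\cdot\log\log\log n)^2\big).$$
The least suitable $K$ can be found by exhaustive search in time $\exp(O(m\log m))=n^{o(1)}$. So the construction is explicit.

Corollary 10 gives the duadic code in Theorem 3(b). For even $q$, Lemma 5 then gives Theorem 1(b).

For rate $R$, take $Z_R=\psi^{-1}((0,1-R))$. Proposition 9 gives the dimension estimate and $d\ge(1-R)n/T_n$. Since $-Z_R=\psi^{-1}((R,1))$, equation (2) shows that the zero set of the dual contains $\psi^{-1}((0,R))$. Hence $d^\perp\ge Rn/T_n$. If $R\ge1/2$, that zero set also contains $Z_R$, so $C(Z_R)^\perp\subseteq C(Z_R)$. ∎

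## 5. Random splittings

A word whose spectrum contains $j$ nonzero cosets belongs to a random duadic code with probability at most $2^{-j}$. We show that low-weight words have far fewer than $2^j$ such spectra. The tool is the familiar fact that a sequence of linear complexity $L$ is determined by $2L$ consecutive terms [16], which we prove in the form needed.

### Proof of Theorem 3(a)

By Lemma 4, the nonzero cyclotomic cosets form pairs $\{Q,-Q\}$ with $Q\ne-Q$. A uniformly random splitting $Z$ contains one coset from each pair, chosen uniformly and independently.

We may assume that $k$ is large. Put
$$\delta=\frac{1-\varepsilon}{2k\log_2k},$$
and call $c\in\mathbb F_q^n$ *light* if $0<\operatorname{wt}(c)\le\delta n$. Let $\mathcal F_j$ be the family of those sets $J(c)\setminus\{0\}$, with $c$ light, that consist of exactly $j$ cyclotomic cosets. A nonzero word with spectrum $\{0\}$ has weight $n$, so $\mathcal F_0$ is empty.

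Fix $j\ge1$ and put $L=(2k+1)j$. Regard words as sequences of period $n$. Call $(c_0,\dots,c_{L-1})$ the *window* of $c$; we allow $L>n$.

**Step 1: each member of $\mathcal F_j$ comes from a word with a sparse window.** Cyclic shifts preserve the spectrum. Over the $n$ shifts of a light word, the average weight of the window is $L\operatorname{wt}(c)/n\le\delta L$. So for each member of $\mathcal F_j$ we can choose a representing word whose window has weight at most $\delta L$.

**Step 2: the chosen windows are distinct and nonzero.** Suppose that a sequence $\sum_{a\in S}\gamma_a\omega^{-ax}$ vanishes for $x=0,\dots,|S|-1$. The corresponding Vandermonde matrix is invertible, so every $\gamma_a$ is zero.

Each coset has at most $k$ elements. The difference of two chosen words therefore has spectrum of size at most $2jk+1\le L$. If their windows agree, the words are equal. The same argument, applied to a single word, shows that its window is nonzero.

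In particular, $\mathcal F_j$ is empty unless $\delta L\ge1$, which requires
$$j\ge\frac1{(2k+1)\delta}\ge\frac23\log_2k.\tag{8}$$

**Step 3: counting windows.** Put $z=\delta/q<1$. Steps 1 and 2 give
$$|\mathcal F_j|\le\sum_{i\le\delta L}\binom Li(q-1)^i\le z^{-\delta L}\big(1+(q-1)z\big)^L\le\Big(\frac{eq}{\delta}\Big)^{\delta L}.$$
As $k\to\infty$, we have $(2k+1)\,\delta\log_2(eq/\delta)\to1-\varepsilon$. So for all sufficiently large $k$, uniformly in $j$ and $n$,
$$|\mathcal F_j|\le2^{(1-\varepsilon/2)j}.\tag{9}$$

**Step 4: the union bound.** If $C(Z)$ contains a light word, then some member of some $\mathcal F_j$ is disjoint from $Z$. For a fixed member, this has probability $0$ if the member contains both cosets of a pair, and probability $2^{-j}$ otherwise. By (8) and (9),
$$\Pr\big[d(C(Z))\le\delta n\big]\le\sum_{j\ge\frac23\log_2k}2^{-\varepsilon j/2}=O_\varepsilon(k^{-\varepsilon/3}).$$
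The inequality $d^\perp\ge d$ was noted in Section 2. ∎

### Proof of Theorem 1(a)

Let $q$ be even and $k$ odd, and put $n=q^k-1$. Then $n$ is odd and $\operatorname{ord}_n(q)=k$. For every fixed $\varepsilon\in(0,1)$ and all large $k$, Theorem 3(a) gives a splitting $Z$ with
$$d(C(Z))>(1-\varepsilon)\frac{n}{2k\log_2k}.$$
By Lemma 5, there is a self-dual cyclic code of length $N=2n$ with $d>(1-\varepsilon)N/(4k\log_2k)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎
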